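\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{T}^N}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

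\title{On uniqueness of one--sided Lipschitz solutions\\ to the isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a bounded weak solution of the isentropic Euler system whose energy does not exceed its initial value and whose velocity obeys a one--sided Lipschitz bound. We prove: {\bf (i)} if the density is positive almost everywhere, or more generally if the trajectories in the vacuum are straight lines, then the solution conserves energy and is unique and stable in the class of dissipative solutions; {\bf (ii)} with no condition on the vacuum, uniqueness in this class may fail, even for a solution that is Lipschitz at positive times. The first result removes the Besov regularity, the strong continuity in time and the uniform lower bound on the density from a theorem of Feireisl, Ghoshal and Jana.
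\end{abstract}

{\bf Keywords:} Euler system, one--sided Lipschitz condition, dissipative solution, vacuum, weak--strong uniqueness.

\section{Introduction}

The density $\vr$ and the momentum $\vm$ of an inviscid isentropic gas are governed by the \emph{Euler system}
\begin{equation}\label{euler}
\partial_t\vr+\Div\vm=0,\quad \partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla p(\vr)=0,\quad p(\vr)=a\vr^\gamma,
\end{equation}
with $a>0$, $\gamma>1$. We work on the torus $\Q=\mathbb{R}^N/\mathbb{Z}^N$, $N\ge1$, and prescribe initial data $(\vr_0,\vm_0)$. The energy density is
\[
e(\vr,\vm)=\frac12\frac{|\vm|^2}{\vr}+P(\vr),\quad P(\vr)=\frac{a}{\gamma-1}\vr^\gamma,
\]
with $e(0,0)=0$ and $e(0,\vm)=\infty$ for $\vm\neq0$. A weak solution is \emph{admissible} if its total energy never exceeds that of the data. The following is known about uniqueness.
\begin{itemize}
\item A Lipschitz solution with positive density is unique among admissible weak solutions (Dafermos \cite{Daf}, DiPerna \cite{DiP}) and among measure--valued solutions \cite{GSW}.
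\item For $N\ge2$, admissible weak solutions are in general not unique \cite{DS,CDK}. For density of the corresponding data see \cite{CVY,BM}.
\item Planar rarefaction waves are unique, although they are not Lipschitz up to $t=0$ (Chen and Chen \cite{CC}, Feireisl and Kreml \cite{FK}).
\end{itemize}
The positive results compare $(\vr,\vm)$ with a reference solution $(r,r\vU)$ by means of the \emph{relative energy}
\[
\E(\vr,\vm|r,\vU)=\frac12\vr\Big|\frac{\vm}{\vr}-\vU\Big|^2+P(\vr)-P'(r)(\vr-r)-P(r).
\]
Formally, its growth is controlled by the \emph{one--sided Lipschitz condition}
\begin{equation}\label{osl}
\big(\vU(t,x)-\vU(t,y)\big)\cdot(x-y)\ge-D(t)|x-y|^2\ \text{ for a.a. }t\in(0,T),\ x,y\in\mathbb{R}^N,
\end{equation}
where $0\le D\in L^1(0,T)$. Equivalently, $\frac12(\nabla\vU+\nabla\vU^t)\ge-D\I$ in distributions.

Feireisl, Ghoshal and Jana \cite{FGJ} proved that a bounded weak solution satisfying \eqref{osl} is unique in the class of dissipative solutions, provided
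\begin{equation}\label{besov}
r\ge\underline r>0,\qquad r,\vU\in C([0,T];L^1)\cap B^{\alpha,\infty}_q((\delta,T)\times\Q)\ \text{ for all }\delta>0,
\end{equation}
with $\alpha>\frac12$ and $q\ge\frac{4\gamma}{\gamma-1}$. Ghoshal, Jana and Koumatos \cite{GJK} extended this to general hyperbolic systems, and showed that in conservative variables the Besov regularity is needed in space only. For the complete Euler system, Ghoshal and Jana \cite{GJ} reach $\alpha>\frac13$ when both solutions are that regular. Ghoshal, Jana and Wiedemann \cite{GJW} allow vacuum. They keep Besov exponents above $\frac12$, assume integrability of a negative power of the mollified density, and require $\vU$ to be a $C^1$ solution of $\partial_t\vU+\vU\cdot\nabla\vU=0$ outside the support of $r$. For incompressible fluids, by contrast, a bound on the symmetric gradient alone is known to suffice, see \cite{DIS}.

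Our goal is to decide whether \eqref{osl} alone makes a bounded admissible solution unique. The answer has two parts.
\begin{itemize}
\item {\it No regularity is needed.} All of \eqref{besov} can be replaced by the condition $r>0$ a.e. Vacuum of positive measure is allowed if its trajectories are straight lines (Theorem \ref{T1}).
\item {\it Some condition on the vacuum is needed.} For $N=2$, $\gamma=2$ and for $N=3$, $\gamma=\frac53$, there is a solution that meets every hypothesis of \cite{FGJ} except the lower bound on $r$, and is not unique among dissipative solutions (Theorem \ref{T2}).
\end{itemize}

Instead of convolving $\vU$ with a fixed kernel, we average it in time along its own backward flow. This average is Lipschitz and inherits \eqref{osl}. In Lagrangian variables the energy defect has a sign, and admissibility forces it to vanish. This yields, as a conclusion, just the half derivative that the commutators require.

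Several tools are borrowed. The backward flow comes from the theory of one--sided Lipschitz fields \cite{BJM,LS}. The Lagrangian form of weak solutions goes back to Wagner \cite{Wag}. Averaging along trajectories is used, for another purpose, by Isett \cite{Ise}. Lemma \ref{minors} is a quantitative relative of the structure results for monotone maps in \cite{AA}. We also use convexity of the set of subsolutions, as do \cite{Bre,CVY}.

Section \ref{P} contains the definitions and the main results. We pass to Lagrangian variables in Section \ref{L} and prove conservation of energy in Section \ref{En}. The commutator estimates of Section \ref{C} lead to the relative energy inequality in Section \ref{R}. The counterexample is constructed in Section \ref{V}. Section \ref{Z} discusses the Riemann problem and what remains open.

\section{Preliminaries, main results}\label{P}

\subsection{Dissipative solutions}

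Put $\kappa=\max\{2,N(\gamma-1)\}$.

\begin{Definition}\label{def}
Let $\int_{\Q}e(\vr_0,\vm_0)\dd x<\infty$. A \emph{dissipative solution} consists of
\[
0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Q)),\qquad \vm\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Q;\mathbb{R}^N)),
\]
equal to $(\vr_0,\vm_0)$ at $t=0$, and a weakly-(*) measurable family $\fR(t)$ of measures on $\Q$ with values in the symmetric positive semidefinite matrices, such that
\begin{equation}\label{lin}
\partial_t\vr+\Div\vm=0,\quad \partial_t\vm+\Div\bS=0,\quad \bS=\frac{\vm\otimes\vm}{\vr}+p(\vr)\I+\fR
\end{equation}
in distributions, and
\begin{equation}\label{ei}
\int_{\Q}e(\vr,\vm)(t)\dd x+\frac1\kappa\int_{\Q}\dd\tr\fR(t)\le\int_{\Q}e(\vr_0,\vm_0)\dd x\quad\text{for a.a. }t.
\end{equation}
If $\fR=0$, we speak of an \emph{admissible weak solution}.
\end{Definition}

This class contains the dissipative solutions of \cite{BFH,FGJ} with initial energy $\int e(\vr_0,\vm_0)\dd x$. Indeed, let $\fR$ collect the oscillation and concentration defects of their momentum flux. Then $\fR\ge0$ by Jensen's inequality, and $\tr\fR$ equals twice the kinetic energy defect plus $N(\gamma-1)$ times the internal energy defect. In particular, for $N\le3$, all data of finite energy give rise to a global dissipative solution, see Breit, Feireisl and Hofmanov\'a \cite[Section 3]{BFH}.

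\subsection{Backward flow}

Let $\vU$ be bounded and satisfy \eqref{osl}, and let $\vU^n$ be its mollifications in $x$. Denote by $Y^n_{s,t}(x)$ the position at time $s$ of the trajectory of $\vU^n$ that passes through $x$ at time $t$. We use the following facts, see \cite[Section 2]{LS}. For $0\le s\le t\le T$, the maps $Y^n_{s,t}$ converge uniformly to the backward Filippov flow $Y_{s,t}$ of $\vU$. The function $Y_{s,t}(x)-x$ is periodic in $x$ and Lipschitz in $(s,t,x)$. For $\sigma\le s\le t$,
\begin{equation}\label{flow}
Y_{\sigma,s}\circ Y_{s,t}=Y_{\sigma,t},\qquad {\rm Lip}\,Y^n_{s,t},\ {\rm Lip}\,Y_{s,t}\le\exp d(s,t),\qquad d(s,t)\equiv\int_s^tD .
\end{equation}

\subsection{Main results}

\begin{Theorem}\label{T1}
Let $N\ge1$, $\gamma>1$. Let $r\ge0$ and $\vU$ be bounded, and let $(r,r\vU)$ be an admissible weak solution with data $(r_0,r_0\vU_0)$, where $\vU_0=0$ on $\{r_0=0\}$. Assume \eqref{osl}. Assume also that $r>0$ a.e.\ in $(0,T)\times\Q$ or, more generally, that
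\begin{equation}\label{vac}
s\mapsto Y_{s,t}(x)\ \text{ is affine on }[0,t]\ \text{ for a.a. }(t,x)\text{ with }r(t,x)=0.
\end{equation}

Then $(r,r\vU)$ conserves the total energy. Moreover, every dissipative solution with $\vr_0=0$ a.e.\ on $\{r_0=0\}$ satisfies
\begin{equation}\label{stab}
\int_{\Q}\E(\vr,\vm|r,\vU)(t)\dd x+\frac1\kappa\int_{\Q}\dd\tr\fR(t)\le\exp\Big(\kappa\int_0^tD\Big)\int_{\Q}\E(\vr_0,\vm_0|r_0,\vU_0)\dd x
\end{equation}
for a.a.\ $t\in(0,T)$. In particular, if the data coincide, then $\vr=r$, $\vm=r\vU$ and $\fR=0$.
\end{Theorem}

\begin{Remark}
Theorem \ref{T1} contains both uniqueness theorems of \cite{FGJ}. A bounded weak solution satisfying \eqref{besov} conserves energy for $t>0$ by \cite[Theorem 4.1]{FGSW}, and up to $t=0$ by continuity, so it is admissible.
\end{Remark}

\begin{Remark}
Admissibility of $(r,r\vU)$ cannot be omitted. A piecewise smooth planar flow with a single expansion shock satisfies \eqref{osl}. It gains energy, and hence differs from every dissipative solution with the same data.
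\end{Remark}

Condition \eqref{vac} cannot be omitted either.

\begin{Theorem}\label{T2}
Let $N\in\{2,3\}$, $\gamma=1+\frac2N$, $T=1$. There is an energy conserving weak solution $(r,r\vU)$ such that:
\begin{itemize}
\item $r\ge0$ is Lipschitz and $\vU$ is continuous in $[0,1]\times\Q$;
\item $\vU$ is Lipschitz in $[\delta,1]\times\Q$ for every $\delta>0$, and satisfies \eqref{osl} with $D=1$;
\item a dissipative solution $(\vr,\vm)$ with the same data satisfies
\[
\int_{\Q}e(\vr,\vm)(t)\dd x<\int_{\Q}e(r,r\vU)(t)\dd x\quad\text{for a.a. }t\in(0,1).
\]
\end{itemize}
The pair $(\vr,\vm)$ is also dissipative in the sense of \cite{BFH,FGJ}, with initial energy equal to that of the data.
\end{Theorem}

Sections \ref{L}--\ref{R} contain the proof of Theorem \ref{T1}.

\section{Lagrangian formulation}\label{L}

By Fubini's theorem, for a.a.\ $T'<T$ the property in \eqref{vac} holds at $t=T'$ for a.a.\ $x$ with $r(T',x)=0$. It suffices to prove the theorem on each such interval $(0,T')$, so we assume that $T$ itself is such a time. We label the particles by their \emph{final} position $b$, and set
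\[
X(t,b)=Y_{t,T}(b),\quad \vv=\partial_tX,\quad F=\nabla_bX,\quad J=\det F,\quad \widehat f(t,b)=f(t,X(t,b)),
\]
\[
r_T=r(T,\cdot),\qquad G=\{r_T>0\},\qquad V=\{r_T=0\},\qquad G_\lambda=\{0<r_T\le\lambda\}.
\]
The functions $\vv$, $F$, $J$ are bounded, and $|G_\lambda|\to0$ as $\lambda\to0$. For a.a.\ $b\in V$, the velocity $\vv(\cdot,b)$ is constant. Space integrals are taken over $\Q$ unless stated otherwise. Constants $C$ never depend on $\lambda$ or on the parameter $\ep$ introduced below.

\begin{Lemma}\label{lag}
For $0\le s\le t\le T$ we have $\det\nabla Y_{s,t}\ge0$ and
\begin{equation}\label{mass}
\int\psi(Y_{s,t})\det\nabla Y_{s,t}\dd x=\int\psi\dd x,\qquad r(t,\cdot)=r(s,Y_{s,t})\det\nabla Y_{s,t}\ \text{ a.e.,}
\end{equation}
for every bounded Borel function $\psi$. For every $t>0$, $J(t,\cdot)>0$ a.e. Furthermore, $\widehat r=r_T/J$ and $\widehat\vU=\vv$ a.e., and
\begin{equation}\label{mom}
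r_T\partial_t\vv+\Div_b(\pi\cof F)=0\ \text{ in distributions},\qquad \pi\equiv p(r_T/J).
\end{equation}
\end{Lemma}

\begin{proof}
The sign of the determinant and the first identity in \eqref{mass} hold for $Y^n$. They pass to the limit by weak continuity of determinants, first for continuous $\psi$ and hence for Borel $\psi$. By the area formula, a.e.\ point of $\Q$ therefore has exactly one preimage under $Y_{s,t}$.

Test the equation of continuity with $(t,x)\mapsto\psi(Y^n_{s,t}(x))$, $\psi$ smooth. This function is transported by $\vU^n$, and its gradient is bounded uniformly in $n$. The error is thus at most $C\|\vU-\vU^n\|_{L^1}$, and we obtain
\[
\int r(t)\psi(Y_{s,t})\dd x=\int r(s)\psi\dd x .
\]
Consequently, the measures $r(t)\dd x$ and $r(s,Y_{s,t})\det\nabla Y_{s,t}\dd x$ have the same absolutely continuous image under $Y_{s,t}$. Both are concentrated on a set where $Y_{s,t}$ is injective, so they coincide. This proves \eqref{mass}.

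In particular $r_T=\widehat rJ$, so $J\ge r_T/\|r\|_\infty>0$ on $G$. On $V$, hypothesis \eqref{vac} gives
\begin{equation}\label{aff}
F(t,b)=\Big(1-\frac tT\Big)F(0,b)+\frac tT\,\I\quad\text{for a.a. }b\in V.
\end{equation}
If $t>0$ and $F(t,b)\xi=0$, then $F(0,b)\xi=0$ by \eqref{flow}, and \eqref{aff} forces $\xi=0$. Hence $J(t,\cdot)>0$ a.e. Preimages of null sets under $X(t,\cdot)$ are therefore null, which justifies the compositions and chain rules used below.

For a.a.\ $t$, the map $\vU(t,x)+D(t)x$ is monotone, so it has a representative that is continuous at a.e.\ point \cite{AA}. Therefore $\partial_tY^n_{t,T}=\vU^n(t,Y^n_{t,T})\to\widehat\vU$ a.e., and $\vv=\widehat\vU$.

Finally, for $C^1$ fields $f$, $\mathbf g$ and Lipschitz $X$, the Piola identity in space--time reads
\[
\partial_t(J\widehat f)+\Div_b\big[(\cof F)^t(\widehat{\mathbf g}-\widehat f\vv)\big]=J\,(\partial_tf+\Div\mathbf g)(t,X).
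\]
Apply it to space--time mollifications of $f=rU_i$ and $\mathbf g=rU_i\vU+p(r)\mathbf e_i$. The right--hand side vanishes and the compositions converge boundedly a.e. The limit is \eqref{mom}.
\end{proof}

By \eqref{mom}, for all $s<t$ outside a null set of times and all periodic Lipschitz $\boldsymbol\psi$,
\begin{equation}\label{mom2}
\int r_T\big(\vv(t)-\vv(s)\big)\cdot\boldsymbol\psi\dd b=\int_s^t\!\!\int\pi\cof F:\nabla_b\boldsymbol\psi\dd b\dd\sigma .
\end{equation}
Moreover, $F(s)=\nabla Y_{s,t}(X(t))F(t)$, whence
\begin{equation}\label{mono}
J(s)\le\exp(Nd(s,t))J(t)\quad\text{for }s<t.
\end{equation}
Thus, after modification on a null set, $J(\cdot,b)$ is positive on $(0,T)$ and has total variation at most $C$, for a.a.\ $b$.

The next lemma shows that, over a short time, the flow stretches essentially in one direction. Let $M_2(A)$ be the sum of the moduli of the $2\times2$ minors of a matrix $A$, with $M_2=0$ if $N=1$.

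\begin{Lemma}\label{minors}
Let $s<t$, $B=\nabla Y_{s,t}$, $A=B-\I$, $d=d(s,t)$. Then
\begin{gather}
\int|A|\dd x\le Cd,\qquad\int|A-A^t|^2\dd x\le Cd^2,\qquad\int M_2(A)\dd x\le Cd^{3/2},\label{m1}\\
|A|\le C\big(|1-\det B|+|A-A^t|+M_2(A)+d\big)\quad\text{a.e.},\label{m2}
\end{gather}
and, for $s<\sigma\le t$,
\begin{equation}\label{m3}
\int\Big|\cof F(\sigma):\big(F(t)-F(s)\big)-\big(J(t)-J(s)\big)\Big|\dd b\le Cd^{3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $d'=\exp d-1\le Cd$, and split $M=d'\I-A$ into its symmetric part $S$ and its skew part $\Omega$. By \eqref{flow}, $M$ is bounded and $S\ge0$. Since $A$ is the gradient of a periodic map, $\tr A$ and $(\tr A)^2-\tr(A^2)$ have zero mean. Therefore $\int\tr S\dd x=Nd'$, and
\[
\int\big[(\tr S)^2-|S|^2+|\Omega|^2\big]\dd x=\int\big[(\tr M)^2-\tr(M^2)\big]\dd x=N(N-1)d'^2 .
\]
If $\lambda_i\ge0$ are the eigenvalues of $S$, then $(\tr S)^2-|S|^2=2\sum_{i<j}\lambda_i\lambda_j\ge M_2(S)/C$. Also $|S|\le\tr S\le C$. Hence
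\[
\int\big(M_2(S)+|\Omega|^2\big)\dd x\le Cd^2,\qquad\int\big(|S|+|S|^2\big)\dd x\le Cd.
\]
Now \eqref{m1} follows from $M_2(A)\le M_2(S)+C(|S|+|\Omega|+d)(|\Omega|+d)$ and the Cauchy--Schwarz inequality.

As $A$ is bounded, expansion in minors gives
\[
\det B=1+\tr A+O(M_2(A)),\qquad\tr\cof B=N+(N-1)\tr A+O(M_2(A)).
\]
The first relation and $|S|\le Nd'-\tr A$ yield \eqref{m2}. With $A$, $B$ evaluated at $X(t)$, we have
\begin{align*}
J(t)-J(s)&=J(t)(1-\det B),\\
\cof F(t):(F(t)-F(s))&=-J(t)\tr A,\\
\cof F(s):(F(t)-F(s))&=J(t)(\tr\cof B-N\det B).
\end{align*}
These three quantities differ by $O(J(t)M_2(A))$, whose integral in $b$ is $O(d^{3/2})$. Use the second line on $[s,\sigma]$ and the third on $[\sigma,t]$ to get \eqref{m3}.
\end{proof}

\section{Conservation of energy}\label{En}

For a function of $(t,b)$ and $t\ge\ep$, write
\[
[f]_\ep(t)=\frac1\ep\int_{t-\ep}^tf(s)\dd s,\qquad\delta_\ep f(t)=f(t)-f(t-\ep)=\ep\,\partial_t[f]_\ep .
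\]
Put $d_\ep(t)=d(t-\ep,t)$. As $\ep\to0$, we have $d_\ep\to0$ uniformly and $d_\ep/\ep\to D$ in $L^1$. Hence
\begin{equation}\label{small}
\int_\ep^Td_\ep^{3/2}\dd t=o(\ep).
\end{equation}
Let $E(t)=\int e(r,r\vU)(t)\dd x$ and $E_0=\int e(r_0,r_0\vU_0)\dd x$.

\begin{Proposition}\label{energy}
We have $E(t)=E_0$ for a.a.\ $t$. For a.a.\ $b$, the function $J(\cdot,b)$ has no jumps in $(0,T)$.
\end{Proposition}

\begin{proof}
Consider the Lipschitz function
\[
E_\ep(t)=\int_G\Big(\frac12r_T|[\vv]_\ep|^2+[J]_\ep P\big(r_T/[J]_\ep\big)\Big)\dd b,\qquad\ep\le t\le T.
\]
By Jensen's inequality and admissibility,
\begin{equation}\label{up}
E_\ep\le[E]_\ep\le E_0 .
\end{equation}

We claim that $E_\ep(\ep)\to E_0$. For continuous $\beta\ge0$ and $\mathbf w$ on $\Q$, put
\[
\mathcal A_x(\vr,\vm)=\vr\Big(P'(\beta(x))-\frac12|\mathbf w(x)|^2\Big)+\vm\cdot\mathbf w(x)-p(\beta(x)).
\]
Then $e-\mathcal A_x=\E(\,\cdot\,|\beta(x),\mathbf w(x))\ge0$. Use this inequality at $x=X(0,b)$ for the state $(r_T,r_T[\vv]_\ep)/[J]_\ep$, multiply by $[J]_\ep$, and integrate in $b$. Since $\mathcal A_x$ is affine and $|X(t,b)-X(0,b)|\le Ct$, we get
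\[
E_\ep(\ep)\ge\frac1\ep\int_0^\ep\!\!\int\mathcal A_x(r,r\vU)\dd x\dd t+o(1)\to\int\mathcal A_x(r_0,r_0\vU_0)\dd x .
\]
Letting $(\beta,\mathbf w)\to(r_0,\vU_0)$ boundedly a.e.\ and using \eqref{up} proves the claim.

The function $[\vv]_\ep(t)=\delta_\ep X(t)/\ep$ is periodic and Lipschitz in $b$. Use it in \eqref{mom2} on $[t-\ep,t]$, and apply \eqref{m3}. This gives
\[
\frac{\rm d}{{\rm d}t}\int\frac12r_T|[\vv]_\ep|^2\dd b=\int[\pi]_\ep\frac{\delta_\ep J}{\ep}\dd b+O\big(d_\ep^{3/2}/\ep\big).
\]
Since $\partial_j\big(jP(r_T/j)\big)=-p(r_T/j)$, it follows that
\begin{equation}\label{defect}
E_\ep'=\int_Gq_\ep\frac{\delta_\ep J}{\ep}\dd b+O\big(d_\ep^{3/2}/\ep\big),\qquad q_\ep=[p(r_T/J)]_\ep-p\big(r_T/[J]_\ep\big).
\end{equation}
For $b\in G$, the function $\Pi(j)=p(r_T(b)/j)$ is strictly convex. Hence $0\le q_\ep\le C$. Moreover, $q_\ep\to0$ a.e. By \eqref{mono}, the negative part of $\delta_\ep J/\ep$ is at most $Cd_\ep/\ep$, which converges in $L^1$. Its contribution to \eqref{defect} therefore tends to zero in $L^1$. On the other hand, $E_\ep(T)-E_\ep(\ep)\le o(1)$. In view of \eqref{small}, we conclude that
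\begin{equation}\label{nodef}
\int_\ep^T\!\!\int_Gq_\ep\frac{|\delta_\ep J|}{\ep}\dd b\dd t\to0 .
\end{equation}
Thus $E_\ep\to E_0$ uniformly, and \eqref{up} gives $E=E_0$ a.e.

Suppose that $b\in G$ and that $J(\cdot,b)$ has one--sided limits $J_-\ne J_+$ at some $t_0\in(0,T)$. Then
\[
\int_{t_0}^{t_0+\ep}q_\ep\frac{|\delta_\ep J|}\ep\dd t\to|J_+-J_-|\int_0^1\Big[\theta\Pi(J_+)+(1-\theta)\Pi(J_-)-\Pi\big(\theta J_++(1-\theta)J_-\big)\Big]\dd\theta>0.
\]
By \eqref{nodef} and Fatou's lemma, such labels form a null set. For $b\in V$, $J(\cdot,b)$ is a polynomial by \eqref{aff}.
\end{proof}

From now on we take $J(\cdot,b)$ continuous. As it has bounded variation, the classical chain rule holds for the Stieltjes measure ${\rm d}_tJ$. Let $g(t,b)$ be bounded, measurable, continuous in $t$, and zero for $t$ outside a compact subset of $(0,T)$. By \eqref{m3}, \eqref{small} and dominated convergence in $b$,
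\begin{equation}\label{stj}
\lim_{\ep\to0}\iint g\,\cof F:\frac{\delta_\ep F}\ep\dd b\dd t=\lim_{\ep\to0}\iint g\,\frac{\delta_\ep J}\ep\dd b\dd t=\int\Big(\int_0^Tg\dd_tJ\Big)\dd b .
\end{equation}

\section{Commutator estimates}\label{C}

We regularize the velocity and the acceleration by setting
\[
\vU_\ep(t,x)=\frac{x-Y_{t-\ep,t}(x)}{\ep},\qquad\vf_\ep=\partial_t\vU_\ep+\vU\cdot\nabla\vU_\ep .
\]
The field $\vU_\ep$ is Lipschitz in $(t,x)$, and
\[
\widehat\vU_\ep=[\vv]_\ep,\qquad\widehat\vf_\ep=\partial_t[\vv]_\ep=\frac{\delta_\ep\vv}\ep,\qquad J\,\widehat{\Div\vU_\ep}=\cof F:\frac{\delta_\ep F}{\ep}.
\]
In particular, $\vU_\ep\to\vU$ boundedly a.e. By \eqref{flow},
\begin{equation}\label{osle}
\nabla\vU_\ep:(\xi\otimes\xi)\ge-D_\ep|\xi|^2,\qquad D_\ep=\frac{\exp d_\ep-1}{\ep}\to D\ \text{ in }L^1 .
\end{equation}
Fix $0<t_1<t_2<T$. In this section, $\|\cdot\|_q$ is the norm of $L^q(Q)$, where $Q=[t_1,t_2]\times\Q$.

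\begin{Lemma}\label{vel}
As $\ep\to0$,
\[
\|\nabla\vU_\ep\|_1\le C,\qquad\|\nabla\vU_\ep\|_2+\|\sqrt r\,\vf_\ep\|_2=o(\ep^{-1/2}),\qquad\big\||\vU-\vU_\ep|\,|\nabla\vU_\ep|\big\|_1\to0 .
\]
\end{Lemma}

\begin{proof}
We have $\ep\nabla\vU_\ep=-A$, with $A$ as in Lemma \ref{minors} for $s=t-\ep$. The first bound follows from \eqref{m1}. Squaring \eqref{m2} and changing variables, we find
\[
\ep\|\nabla\vU_\ep\|_2^2\le C\int\Big(\sup_{[t_1,t_2]}\frac{|\delta_\ep J|}{J}\Big)\Big(\int_{t_1}^{t_2}\frac{|\delta_\ep J|}{\ep}\dd t\Big)\dd b+\frac C\ep\int_{t_1}^{t_2}d_\ep^{3/2}\dd t .
\]
Both factors in the first integral are bounded by $C$, by \eqref{mono}. The first of them tends to zero for a.a.\ $b$, since $J(\cdot,b)$ is continuous and positive. Hence $\ep\|\nabla\vU_\ep\|_2^2\to0$.

Next, test \eqref{mom} with $\chi[\vv]_\ep$, where $0\le\chi\in C^\infty_c(0,T)$ and $\chi=1$ on $[t_1,t_2]$:
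\[
\iint\Big(\chi'r_T\vv\cdot[\vv]_\ep+\chi r_T\vv\cdot\frac{\delta_\ep\vv}\ep+\chi\pi\cof F:\frac{\delta_\ep F}\ep\Big)\dd b\dd t=0 .
\]
We have $2\vv\cdot\delta_\ep\vv=|\delta_\ep\vv|^2+\delta_\ep(|\vv|^2)$ and $\pi\dd_tJ=-{\rm d}_t\big(JP(r_T/J)\big)$. Thus \eqref{stj} and Proposition \ref{energy} give
\[
\lim_{\ep\to0}\frac1{2\ep}\iint\chi r_T|\delta_\ep\vv|^2\dd b\dd t=-\int_0^T\chi'E\dd t=0 .
\]
This is the estimate of $\sqrt r\,\vf_\ep$. As $\vv-[\vv]_\ep=\ep^{-1}\int_0^\ep\delta_\sigma\vv\dd\sigma$, it also yields $\|\sqrt r(\vU-\vU_\ep)\|_2=o(\ep^{1/2})$.

For the last assertion, split $Q$ according to the label $b$. For $b\in V$ we have $\vU_\ep=\vU$. Where $r_T>\lambda$ we have $r\ge\lambda/C$, so this part contributes $\lambda^{-1/2}o(\ep^{1/2})\,o(\ep^{-1/2})$. By \eqref{m2}, \eqref{m1} and the bound on the variation of $J$, the labels in $G_\lambda$ contribute at most
\[
\frac C\ep\int_{t_1}^{t_2}\!\!\int_{G_\lambda}|\widehat A|J\dd b\dd t\le C|G_\lambda|^{1/2}+o(1).
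\]
Let $\ep\to0$ and then $\lambda\to0$.
\end{proof}

The next two lemmas replace the renormalized equation of continuity and the nonconservative equation $\partial_t\vU+\vU\cdot\nabla\vU+\nabla P'(r)=0$.

\begin{Lemma}\label{ren}
Let $\theta>0$, and let $\zeta$ be Lipschitz and supported in $Q$. Then
\[
\iint r^\theta\Big(\partial_t\zeta+\vU\cdot\nabla\zeta+(1-\theta)\zeta\Div\vU_\ep\Big)\dd x\dd t\to0 .
\]
\end{Lemma}

\begin{proof}
In Lagrangian variables, the first two terms give
\[
\iint r_T^\theta J^{1-\theta}\partial_t\widehat\zeta\dd t\dd b=-(1-\theta)\int\Big(\int_0^T\widehat\zeta\,(r_T/J)^\theta\dd_tJ\Big)\dd b .
\]
By \eqref{stj}, this cancels the limit of the third term.
\end{proof}

\begin{Lemma}\label{acc}
Let a scalar function $\zeta$ and a vector field $\mathbf z$ be Lipschitz and supported in $Q$. Put $\bphi_\ep=\zeta\vU_\ep-\mathbf z$. Then
\[
\iint\Big(\vf_\ep\cdot\bphi_\ep-P'(r)\Div\bphi_\ep\Big)\dd x\dd t\to0 .
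\]
\end{Lemma}

\begin{proof}
{\it Step 1: regularity of the pressure.} Use \eqref{mom2} on $[t-\ep,t]$ with $\boldsymbol\psi=\bphi(X(t,\cdot))$, and return to the variable $x=X(t,b)$. For a.a.\ $t$ and all Lipschitz $\bphi$ on $\Q$, we obtain
\begin{equation}\label{pr}
\int r\vf_\ep\cdot\bphi\dd x=\int\big(p(r)\I+\mathbb X_\ep\big):\nabla\bphi\dd x,
\end{equation}
where, by \eqref{mass},
\[
\mathbb X_\ep=\frac1\ep\int_{t-\ep}^tp\big(r(s,Y_{s,t})\big)\Big(\cof\nabla Y_{s,t}-(\det\nabla Y_{s,t})^\gamma\,\I\Big)\dd s .
\]
The integrand is bounded by $C|\nabla Y_{s,t}-\I|=C(t-s)|\nabla\vU_{t-s}(t)|$. Lemma \ref{vel} therefore gives $\|\mathbb X_\ep\|_2=o(\ep^{1/2})$.

Let $p_\ep$ be the mollification of $p(r)$ in $x$ at scale $\ep$. The Fourier symbol $\eta$ of the kernel satisfies $|1-\eta(\ep k)|+\ep|k||\eta(\ep k)|\le C\min\{1,\ep|k|\}$. By \eqref{pr}, $\nabla p(r)=-r\vf_\ep-\Div\mathbb X_\ep$. Hence Plancherel's theorem yields
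\begin{equation}\label{preg}
\|p(r)-p_\ep\|_2+\ep\|\nabla p_\ep\|_2\le C\big(\ep\|r\vf_\ep\|_2+\|\mathbb X_\ep\|_2\big)=o(\ep^{1/2}).
\end{equation}

{\it Step 2: division by the density.} Fix $\lambda>0$. Define a bounded Lipschitz function $g$ on $[0,\infty)$ by $g(p(z))=1/\max\{z,\lambda\}$, and let $\Gamma'=g$, $\Gamma(0)=0$. Take $\bphi=g(p_\ep)\bphi_\ep$ in \eqref{pr} and integrate in time. Here $\|\nabla\bphi\|_2=o(\ep^{-1/2})$, so $p(r)\I+\mathbb X_\ep$ may be replaced by $p_\ep\I$ with an error $o(1)$. Two integrations by parts give
\[
\int p_\ep\Div\big(g(p_\ep)\bphi_\ep\big)\dd x=\int\Gamma(p_\ep)\Div\bphi_\ep\dd x .
\]
By \eqref{preg} and Lemma \ref{vel}, replacing $p_\ep$ by $p(r)$ inside $g$ and $\Gamma$ costs another $o(1)$. Consequently,
\begin{equation}\label{trunc}
\iint\Big(\min\{r/\lambda,1\}\,\vf_\ep\cdot\bphi_\ep-\Gamma(p(r))\Div\bphi_\ep\Big)\dd x\dd t\to0 .
\end{equation}

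{\it Step 3: removal of the truncation.} We have $0\le P'(r)-\Gamma(p(r))\le P'(\lambda)$ and $\|\Div\bphi_\ep\|_1\le C$. The other error term is
\[
\iint(1-r/\lambda)^+\vf_\ep\cdot\bphi_\ep\dd x\dd t=\int\!\!\int_0^T(J-r_T/\lambda)^+\Big(\widehat\zeta\,\partial_t\frac{|[\vv]_\ep|^2}2-\widehat{\mathbf z}\cdot\partial_t[\vv]_\ep\Big)\dd t\dd b .
\]
The inner integral vanishes unless $b\in G_{C\lambda}$, because $J\le C$ and $\partial_t[\vv]_\ep=0$ on $V$. The factors $(J-r_T/\lambda)^+$, $\widehat\zeta$, $\widehat{\mathbf z}$ are bounded and have bounded variation in $t$, uniformly in $b$ and $\lambda$. Integration by parts thus bounds the inner integral by $C$. Altogether, the expression in the lemma differs from that in \eqref{trunc} by at most $C(P'(\lambda)+|G_{C\lambda}|)$. Let $\ep\to0$ and then $\lambda\to0$.
\end{proof}

\section{Relative energy inequality}\label{R}

Let $(\vr,\vm,\fR)$ be a dissipative solution, and put $\mathsf E=\int e(\vr_0,\vm_0)\dd x$. By \eqref{ei}, the left--hand side of \eqref{stab} is at most
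\[
\mathcal L(t)=\mathsf E+\int\Big(\frac12\vr|\vU|^2-\vm\cdot\vU-\vr P'(r)+p(r)\Big)(t)\dd x .
\]

We mollify the dissipative solution. Let $\vr^n$, $\vm^n$, $\bS^n$ be the mollifications of $\vr$, $\vm$, $\bS$ in $x$. They solve the two linear equations in \eqref{lin}. The flux $\bS^n$ is bounded together with its space derivatives, so $\vr^n$ and $\vm^n$ are Lipschitz in $[0,T]\times\Q$. Define
\[
\fR^n=\bS^n-\frac{\vm^n\otimes\vm^n}{\vr^n}-p(\vr^n)\I .
\]
By Jensen's inequality, $\fR^n\ge0$. Its trace is the sum of the mollification of $\tr\fR$, twice the Jensen gap of the kinetic energy, and $N(\gamma-1)$ times the Jensen gap of $P$. Hence $\int\big(e(\vr^n,\vm^n)+\kappa^{-1}\tr\fR^n\big)\dd x\le\mathsf E$. Let $\mathcal L^n$ be defined as $\mathcal L$, with $(\vr^n,\vm^n)$ in place of $(\vr,\vm)$ and the same $\mathsf E$. Then
\begin{equation}\label{Ln}
\int\Big(\E(\vr^n,\vm^n|r,\vU)+\frac1\kappa\tr\fR^n\Big)\dd x\le\mathcal L^n .
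\end{equation}

Fix $n$ and $0\le\chi\in C_c^\infty(0,T)$, and write $h=P'(r)$. Test the equations for $\vr^n$ and $\vm^n$ with $\frac12\chi|\vU_\ep|^2$ and $-\chi\vU_\ep$, and add. Omitting ${\rm d}x\,{\rm d}t$, we get
\begin{multline*}
-\iint\chi'\Big(\frac12\vr^n|\vU_\ep|^2-\vm^n\cdot\vU_\ep\Big)\\
=\iint\chi\Big[(\vr^n\vU_\ep-\vm^n)\cdot\big(\vf_\ep+(\vU_\ep-\vU)\cdot\nabla\vU_\ep\big)-\mathbb M_\ep:\nabla\vU_\ep\Big],
\end{multline*}
where $\mathbb M_\ep=\bS^n-\vm^n\otimes\vU_\ep-\vU_\ep\otimes\vm^n+\vr^n\vU_\ep\otimes\vU_\ep$. By Lemma \ref{vel}, and Lemma \ref{acc} with $\zeta=\chi\vr^n$, $\mathbf z=\chi\vm^n$, the right--hand side equals
\[
\iint\chi\Big[h(\partial_t\vr^n+\vU\cdot\nabla\vr^n)+\vr^nh\Div\vU_\ep-\mathbb M_\ep:\nabla\vU_\ep\Big]+o(1).
\]
Lemma \ref{ren}, with $(\theta,\zeta)=(\gamma-1,\chi\vr^n)$ and $(\theta,\zeta)=(\gamma,\chi)$, gives
\begin{align*}
\iint\chi'\vr^nh&=-\iint\chi\Big[h(\partial_t\vr^n+\vU\cdot\nabla\vr^n)+(2-\gamma)\vr^nh\Div\vU_\ep\Big]+o(1),\\
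-\iint\chi'p(r)&=(1-\gamma)\iint\chi\,p(r)\Div\vU_\ep+o(1).
\end{align*}
We add the three relations and use $(\gamma-1)(\vr^nh-p(r))=p(r)+p'(r)(\vr^n-r)$. The result is
\[
-\int_0^T\chi'\mathcal L^n\dd t=-\iint\chi\,\mathbb K_\ep:\nabla\vU_\ep+o(1),
\]
where
\[
\mathbb K_\ep=\frac{(\vm^n-\vr^n\vU_\ep)\otimes(\vm^n-\vr^n\vU_\ep)}{\vr^n}+\Big(p(\vr^n)-p'(r)(\vr^n-r)-p(r)\Big)\I+\fR^n\ge0 .
\]
By \eqref{osle}, $-\mathbb K_\ep:\nabla\vU_\ep\le D_\ep\tr\mathbb K_\ep$. As $\ep\to0$, the trace converges boundedly a.e.\ to a function that is at most $\kappa\,\E(\vr^n,\vm^n|r,\vU)+\tr\fR^n$. With \eqref{Ln}, we arrive at the relative energy inequality
\begin{equation}\label{rei}
\frac{\rm d}{{\rm d}t}\mathcal L^n\le\kappa D\,\mathcal L^n\quad\text{in }\mathcal D'(0,T).
\end{equation}

It remains to identify the initial value. Admissibility and weak continuity give $\int\E(r,r\vU|r_0,\vU_0)(t)\dd x\to0$ as $t\to0$ outside a null set. Along these times, $r(t)\to r_0$ in measure, and $\vU(t)\to\vU_0$ in measure on $\{r_0>0\}$. Hence
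\[
\operatorname*{ess\,lim\,sup}_{t\to0}\mathcal L^n(t)\le\mathsf E+\int\Big(\frac12\vr^n_0|\vU_0|^2-\vm_0^n\cdot\vU_0-\vr_0^nP'(r_0)+p(r_0)\Big)\dd x+C\int_{\{r_0=0\}}\big(\vr_0^n+|\vm_0^n|\big)\dd x,
\]
with $C$ depending only on $\|\vU\|_\infty$. Both $\vr_0$ and $\vm_0$ vanish on $\{r_0=0\}$, so the right--hand side tends to $\int\E(\vr_0,\vm_0|r_0,\vU_0)\dd x$ as $n\to\infty$. Also $\mathcal L^n(t)\to\mathcal L(t)$ for a.a.\ $t$. Applying Gronwall's lemma to \eqref{rei} and letting $n\to\infty$, we obtain \eqref{stab}. Together with Proposition \ref{energy}, this proves Theorem \ref{T1}.

\section{Vacuum and loss of uniqueness}\label{V}

We now prove Theorem \ref{T2}. The building block is a rapidly rotating ring of gas with a small drop at the centre of its cavity. Inflating the drop costs little energy, while a subsequent exchange of momentum with the ring releases much more. In a sequence of blocks acting at times that accumulate at $t=0$, each block pays for the next one.

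Let $\gamma=1+\frac2N$. Multiplying the density by a constant, we may assume $P'(\vr)=\vr^{2/N}$. Here $\kappa=2$ and $2P=Np$, so the left--hand side of \eqref{ei} equals
\[
E_Z(t)=\frac12\int\dd\tr\bS(t),\qquad Z=(\vr,\vm,\bS).
\]
Call $Z$ a \emph{subsolution} if \eqref{lin} holds with $\fR\ge0$ and $E_Z$ is bounded. The constraint $\bS\ge\vm\otimes\vm/\vr+p(\vr)\I$ is convex and closed under weak limits, and $E_Z$ is linear in $Z$. Below, $K$ is a large parameter, and $c,C>0$ depend only on $N$.

\subsection{An expanding vortex}

For $y\in\mathbb{R}^N$, put $y'=(y_1,y_2,0)$, $y^\perp=(-y_2,y_1,0)$ and $s=|y'|$, the last entry being absent if $N=2$. Let $\ell=\exp(-K)$, $\omega_0(s)=(K-|\log s|)^+$, and
\[
H(y)=\begin{cases}\frac12\big(\ell^2-|y|^2\big)^+,& s\le1\quad\text{(the drop)},\\[1mm]
\Big(\int_1^s\sigma\big(\omega_0^2(\sigma)-1\big)\dd\sigma-\frac12|y-y'|^2\Big)^+,& s\ge1\quad\text{(the ring)}.\end{cases}
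\]
The function $H$ is Lipschitz and compactly supported. Set $\omega(y)=\min\{\omega_0(s),\ell(L-|y|)^+\}$, with $L$ so large that $\ell(L-|y|)\ge K$ on the support of $H$. Then $s|\nabla\omega|\le1$ a.e., and $\nabla H=\omega^2y'-y$ where $H>0$.

Let $R(t)=\sqrt{1+(1+t)^2}$, so that $R\dot R=1+t$ and $\ddot R=R^{-3}$. For $t\ge0$ and $y=x/R$, define
\[
r^*=R^{-N}H^{N/2}(y),\qquad\vU^*=\dot R\,y+R^{-1}\omega(y)\,y^\perp .
\]
This ansatz comes from the projective symmetry of the monatomic gas, due to Ovsiannikov, see also \cite{Ser}. We verify it directly. Along trajectories $\dot y=R^{-2}\omega y^\perp$, so $H$ and $\omega$ are constant on them. As $\Div\vU^*=N\dot R/R$, the equation of continuity holds. The acceleration is $R^{-3}(y-\omega^2y')$, which equals $-\nabla P'(r^*)$ where $r^*>0$. Thus $(r^*,r^*\vU^*)$ is a locally Lipschitz solution of \eqref{euler} in $\mathbb{R}^N$, with constant energy $E^*$. Moreover,
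\begin{equation}\label{monot}
\nabla\vU^*:(\xi\otimes\xi)\ge R^{-2}\big(1+t-s|\nabla\omega|\big)|\xi|^2\ge0 .
\end{equation}

\subsection{Extracting energy}

For $0\le t\le3$, put
\[
\Lambda(t)=\ell R(t)+\frac18\big((t-1)^+\big)^2,\qquad\mu=\ell^{2N},\qquad z=x/\Lambda .
\]
Keep the ring, and replace the drop by
\[
\vr=\mu\Lambda^{-N}\Big(\frac{(1-|z|^2)^+}2\Big)^{N/2},\quad\vu=\dot\Lambda z,\quad\vm=\vr\vu,\quad\bS=\vr\vu\otimes\vu+\ell^{-4}\Lambda^3\ddot\Lambda\,p(\vr)\I .
\]
Nothing changes for $t\le1$. For large $K$ we have $\Lambda\le1<R$, so the drop does not meet the ring. In the drop, $\nabla P'(\vr)=-\ell^4\Lambda^{-3}z$, so the linear equations in \eqref{lin} hold. Since $\Lambda^3\ddot\Lambda\ge\ell^4$, we obtain a subsolution. The energy of the new drop is at most $C\mu(\dot\Lambda^2+\Lambda\ddot\Lambda)$. Hence the total energy is at most $E^*+C\mu$.

Let $\vr$, $\vm=\vr\vu$ now denote the drop and the ring together. Consider the cubes $Q_0=[c_0,2c_0]^N$ and $Q_1=Q_0+10\,\mathbf e_1$, where $c_0=1/(32\sqrt N)$. Let $2\le t\le3$. On $Q_0$ we have $|z|\le\frac12$. On $Q_1$ we have $2\le s\le4$, $|y-y'|\le1$ and $\omega\ge K-2$. For large $K$, it follows that
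\[
\vr\ge c\mu,\quad u_1\ge0\ \text{ on }Q_0,\qquad\qquad\vr\ge1,\quad u_1\le4-\frac{c_0(K-2)}{17}\ \text{ on }Q_1 .
\]
Define the impulse $\mathbf j=\mu(1_{Q_1}-1_{Q_0})\mathbf e_1$. It has the form $\mathbf j=-\Div\mathbb P$, where
\[
\mathbb P=\mu\Big(\int_{-\infty}^{x_1}(1_{Q_0}-1_{Q_1})\dd x_1\Big)\mathbf e_1\otimes\mathbf e_1\ge0
\]
is compactly supported and $\int\tr\mathbb P\dd x\le C\mu$. Adding $\mathbf j$ to $\vm$ changes $e$ by $\vu\cdot\mathbf j+|\mathbf j|^2/(2\vr)$. Therefore, for large $K$,
\begin{equation}\label{gain}
\int_{\mathbb{R}^N}e\big(\vr(t),\vm(t)+\mathbf j\big)\dd x\le E^*-cK\mu\qquad\text{for all }t\in[2,3].
\end{equation}

\subsection{The reference solution}

Let $\tau_k=3^{-k}$, $k\ge1$. Choose $\alpha>0$ so small that $\Q$ contains disjoint balls $B_k=B(x_k,3\alpha L\tau_k)$. The rescaled functions
\[
r_k=(\alpha\tau_k)^N\,r^*\Big(\frac t{\tau_k},\frac{x-x_k}{\alpha\tau_k^2}\Big),\qquad\vU_k=\alpha\tau_k\,\vU^*\Big(\frac t{\tau_k},\frac{x-x_k}{\alpha\tau_k^2}\Big)
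\]
solve \eqref{euler}. The scaling multiplies energies by $e_k=\alpha^{2N+2}\tau_k^{3N+2}$.

For $t\le1$, the density and the swirl of the $k$th block vanish outside the ball about $x_k$ of radius $\alpha\tau_k^2LR(t/\tau_k)\le2\alpha L\tau_k$. On the boundary of this ball, $\vU_k$ is radial and $|\vU_k|\le\alpha L\tau_k$. Outside this ball, we replace $\vU_k$ by the outward radial field of modulus
\[
\min\big\{|\vU_k|,\ (3\alpha L\tau_k-|x-x_k|)^+\big\}.
\]
The new field $\vU_k$ is Lipschitz and vanishes outside $B_k$. In the modified region its modulus has radial derivative at least $-1$. Together with \eqref{monot}, this shows that its symmetric gradient is at least $-\I$. Up to constants independent of $k$,
\[
|\vU_k|\lesssim\tau_k,\qquad|\nabla_{t,x}\vU_k|\lesssim(t+\tau_k)^{-1},\qquad r_k\lesssim\tau_k^N,\qquad|\nabla_{t,x}r_k|\lesssim1 .
\]
The balls being disjoint, $r=\sum r_k$ and $\vU=\sum\vU_k$ give a weak solution with constant energy $E_0$. It has the first two properties listed in Theorem \ref{T2}.

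\subsection{The second solution}

\begin{Lemma}\label{Zk}
For large $K$ and every $k\ge1$, there is a subsolution $Z_k$ in $[0,1]\times\Q$ that coincides with the reference solution for $t<\tau_k$ and satisfies
\[
E_{Z_k}\le E_0+C\mu e_k\ \text{ a.e. in }(\tau_k,3\tau_k),\qquad E_{Z_k}\le E_0-cK\mu e_k\ \text{ a.e. in }(3\tau_k,1).
\]
\end{Lemma}

\begin{proof}
Let $\mathbf j_k=-\Div\mathbb P_k$ be the rescaled impulse. Then $\int\tr\mathbb P_k\dd x\le C\mu e_k\tau_k$. Fix $\sigma\in(2\tau_k,3\tau_k)$. Up to time $\sigma$, inflate the $k$th drop as above and leave everything else unchanged. At time $\sigma$, add $\mathbf j_k$ to the momentum. From this state, continue with any dissipative solution, which exists by \cite{BFH}.

The resulting triple satisfies the constraint on $\bS$. It solves the linear equations with the additional flux $\mathbb P_k\,\delta_{t=\sigma}$. Its energy is at most $E_0+C\mu e_k$ before time $\sigma$. By \eqref{gain}, it is at most $E_0-cK\mu e_k$ afterwards.

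Average these triples over $n$ equally spaced values of $\sigma$, and take a weak-(*) limit along a subsequence $n\to\infty$. The constraint and the energy bounds persist. The additional fluxes converge to $\tau_k^{-1}1_{(2\tau_k,3\tau_k)}\mathbb P_k\ge0$, which we include in $\bS$. This raises the energy by at most $C\mu e_k$, and only in $(2\tau_k,3\tau_k)$. Weak continuity in time follows from the equations.
\end{proof}

The convex combination $Z=(\vr,\vm,\bS)=\sum_{k\ge1}2^{-k}Z_k$ is a subsolution with the same data as $(r,r\vU)$. Let $t\in(\tau_k,3\tau_k)$. The terms with index less than $k$ have energy $E_0$ at time $t$, and those with index greater than $k$ have already lost energy. Hence, for a.a.\ such $t$,
\[
E_Z(t)-E_0\le2^{-k}\mu e_k\Big(C-\frac{cK}{2\cdot3^{3N+2}}\Big).
\]
Fix $K$ so large that the bracket is negative. The intervals $(\tau_k,3\tau_k)$ cover $(0,1)$ up to a countable set. Thus $\int e(\vr,\vm)\dd x\le E_Z<E_0$ a.e., and $Z$ is the required dissipative solution.

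Finally, add $\frac2N(E_0-E_Z(t))\I$ to $\fR$. This does not affect the equations, and makes the energy identically $E_0$. By spectral decomposition, $\fR=\int_{S^{N-1}}\xi\otimes\xi\dd\mathfrak C_{\rm conv}$ with a nonnegative measure $\mathfrak C_{\rm conv}$. With this convective defect, no pressure defect, and the Young measure $\delta_{(\vr,\vm)}$, we obtain a dissipative solution in the sense of \cite{BFH,FGJ}. Theorem \ref{T2} is proved.

\section{Riemann problem and concluding remarks}\label{Z}

Suppose that $\vU$ is bounded, satisfies \eqref{osl}, and is Lipschitz in $[\delta,T]\times\Q$ for every $\delta>0$. Its flow is then bi--Lipschitz at positive times, and it transports the vacuum by \eqref{mass}. In this case, \eqref{vac} is equivalent to
\[
\partial_t\vU+\vU\cdot\nabla\vU=0\quad\text{a.e. in }\{r=0\}.
\]
Thus \eqref{vac} is a Lagrangian form of the vacuum equation in \cite{GJW}. Their condition on negative powers of the density is not needed.

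This applies to planar Riemann solutions made of two rarefaction waves separated by vacuum, where one takes $\vU=(x_1/t)\mathbf e_1$. After the far field states are joined periodically as in \cite[Section 6]{FGJ}, Theorem \ref{T1} gives their uniqueness among dissipative solutions. For bounded entropy solutions, see \cite{CC}.

Some questions are not settled here. Like \cite{FGJ,GJK,GJW}, we assume that the reference solution is bounded. We do not know whether \eqref{vac} can be dropped when $N=1$, and our counterexample uses the exponent $\gamma=1+\frac2N$. Its second solution is dissipative, and we do not claim that it can be chosen as an admissible weak solution.

\end{document}
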